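\documentclass{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title[The Extension Problem for Truncated Moments]{Solution of the Extension Problem for Truncated Moments on Real Algebraic Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K\subseteq\R^d$ be a real algebraic set. The \emph{extension problem} asks for which $k$ the existence of a positive semidefinite extension $\M(n+k)$ of a moment matrix $\M(n)$, obeying the equations of $K$, guarantees a representing measure on $K$. For every $K$ we determine the growth of the least $k$ that works for all orders up to $n$. It is bounded, of order $\log n$, of order $n$, or eventually infinite, and the three finite cases are distinguished by the nonreal singular points of the Zariski closure of $K$. In the bounded case one $k$ serves for matrix-valued moments of all sizes. This follows from a Fej\'er--Riesz theorem for curves of arbitrary genus: a positive semidefinite matrix polynomial of degree $2n$ equals $G^*G$ with $\deg G\leq n+k$. As an application, the matrix convex hull of a compact semialgebraic curve has a single semidefinite representation valid in all matrix sizes.
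\end{abstract}
\maketitle

\section{\label{Int}Introduction}

Let $K\subseteq\R^d$ be a nonempty real algebraic set, and let $\beta=(\beta_\alpha)_{|\alpha|\leq2n}$ be a family of Hermitian $r\times r$ matrices; the classical case is $r=1$. A \emph{$K$-representing measure} for $\beta$ is a positive matrix-valued measure $\mu$ on $K$ with
\[
\beta_\alpha=\int x^\alpha\,d\mu\qquad(|\alpha|\leq2n).
\]
If $\mu$ exists, the \emph{moment matrix} $\M(n)=(\beta_{\alpha+\gamma})_{|\alpha|,|\gamma|\leq n}$ is positive semidefinite. It is also \emph{$K$-compatible}, in the sense that $\sum p_\alpha\beta_\alpha=0$ whenever the polynomial $\sum_{|\alpha|\le 2n} p_\alpha x^\alpha$ vanishes on $K$. Since $\mu$ may be taken finitely atomic, $\M(n)$ then has positive $K$-compatible extensions of every order. The converse statement is the \emph{extension property} of Curto and Fialkow \cite{CF2}:
\begin{gather}
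\text{if }\M(n)\text{ has a positive semidefinite }K\text{-compatible extension }\M(n+k),\tag{$S_{n,k}$}\\
\text{then }\beta\text{ has a }K\text{-representing measure.}\nonumber
\end{gather}
Where it holds, the truncated moment problem becomes one semidefinite feasibility problem, with no rank condition. The extension problem is to decide which sets have this property, and how large $k$ must be. For $r=1$, put
\[
\kappa(n):=\min\{k\ge0:(S_{m,k})\text{ holds for all }m\leq n\},\qquad\min\emptyset:=\infty .
\]

The answer is expressed in terms of the Zariski closure $\mathcal C$ of $K$ in $\C^d$. Throughout, singular points and intersection points are points of this affine set. Call a one-dimensional irreducible component of $\mathcal C$ \emph{real at infinity} if all its places at infinity are real. Equivalently, every polynomial bounded on its real points is constant on it. We say that $K$ is \emph{admissible} if $\dim K\leq1$ and the following hold.
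\begin{enumerate}
\item[(A1)] At each real singular point the completed real local ring is isomorphic to $\R[[x_1,\dots,x_s]]/(x_ix_j:i<j)$ for some $s$.
\item[(A2)] Distinct components meet only in real points.
\item[(A3)] The components that are real at infinity are nonsingular and rational.
\item[(A4)] The incidence graph between these components and their intersection points is a forest.
\end{enumerate}
In the plane, (A1) says that each real singular point is a node with two real branches. Our main result solves the extension problem for all real algebraic sets.

\begin{theorem}
\label{main}If $K$ is not admissible, then $\kappa(n)=\infty$ for all large $n$. If $K$ is admissible, then $\kappa(n)$ is always finite, and as $n\to\infty$,
\begin{enumerate}
\item[(i)] $\kappa(n)$ is bounded if $\mathcal C$ has no nonreal singular point;
\item[(ii)] $\kappa(n)\asymp\log n$ if $\mathcal C$ has nonreal singular points and each has one branch;
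\item[(iii)] $\kappa(n)\asymp n$ if some nonreal singular point has at least two branches.
\end{enumerate}
\end{theorem}

In case (i) the bound is also independent of the size of the matrices. Let $A$ be the ring of real polynomial functions on $K$, and let $A_n$ consist of those given by polynomials of degree at most $n$. The property dual to $(S_{n,k})$ is the following:
\begin{gather}
\text{each }r\times r\text{ matrix }F\text{ over }A_{2n}\otimes\C\text{ with }F\geq0\text{ on }K\text{ equals }G^*G\tag{$\Sigma_{n,k}$}\\
\text{for some rectangular matrix }G\text{ over }A_{n+k}\otimes\C.\nonumber
\end{gather}

\begin{theorem}
\label{matrix}Suppose $K$ is admissible and $\mathcal C$ has no nonreal singular point. Then there is an integer $k$, depending only on $K$, such that $(\Sigma_{n,k})$ and $(S_{n,k})$ hold for all $n$ and all $r$.
\end{theorem}

By Theorem \ref{main}, no other algebraic set satisfies this conclusion. We do not obtain explicit values of $k$, and we do not treat inequality constraints.

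The extension property is known for conics \cite{CF1}, \cite{CF2}. Nailwal, Zalar and Zobovi\v c \cite{NZZ} recently studied it on plane monomial curves, obtaining explicit values of $k$ for families such as $x^ay^b=1$ and $y(x-y^\ell)=0$. Criteria of other kinds for cubics appear in \cite{BBS} and \cite{KZ}. The notion of admissibility comes from the following two results, which account for the first assertion of Theorem \ref{main}.

\begin{theorem}
\label{plaumann}\textup{(Scheiderer \cite{S03}, Plaumann \cite{Pla})} Let $\dim K\leq1$. Every nonnegative element of $A$ is a sum of squares in $A$ if and only if \textup{(A1)--(A4)} hold.
\end{theorem}

\begin{theorem}
\label{nobound}\textup{(Scheiderer \cite{S05})} Suppose that for each $n$ there is an $N$ such that every nonnegative element of $A_{2n}$ is a sum of squares of elements of $A_N$. Then $\dim K\leq1$.
\end{theorem}

In the positive direction, Scheiderer \cite{S18} proved that on a compact curve without real singular points some $N=N(n)$ exists, with no estimate of its growth. For compact nonsingular curves of genus one he had earlier obtained explicit bounds, which become arbitrarily large as the curve degenerates \cite{S11}. Blekherman, Smith and Velasco \cite{BSV} bound degrees in every genus, but their certificates involve a multiplier that depends on the polynomial. To our knowledge, the bound $n+O(1)$ in arbitrary genus, its independence of $r$, and the rates in (ii) and (iii) are new.

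Our argument has a loose parallel in Curto and Fialkow's solution of the hyperbolic moment problem \cite{CF1}. They show that on a hyperbola the obstruction to a flat extension is a single number, however large $n$ may be. When it does not vanish, they let the rank grow and reach a flat extension one step later. In our setting, the obstruction to a factorization $F=G^*G$ without loss of degree is a flat unitary bundle on the curve, and the class of such bundles does not depend on $n$. We remove the obstruction by embedding the bundle in a trivial bundle of larger rank, isometrically over the real points, at a fixed cost in degree.

Section \ref{smooth} does this for nonsingular curves. Section \ref{singular} treats singular curves and proves Theorem \ref{matrix}. Section \ref{proof} supplies the lower bounds and proves Theorem \ref{main}. Examples follow in Section \ref{examples}, and the application to convex hulls is in Section \ref{application}.

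We first record the duality between the two properties, which for $r=1$ is essentially in \cite{CF2}. Define $\sigma(n)$ like $\kappa(n)$, with $(\Sigma_{m,k})$ in place of $(S_{m,k})$. For $r=1$, taking real and imaginary parts turns $G^*G$ into a sum of real squares.

\begin{proposition}
\label{dual}For each $r$, $(\Sigma_{n+1,k})$ implies $(S_{n,k+1})$. For $r=1$, $(S_{n,k})$ implies $(\Sigma_{n,k})$. Hence $\sigma(n)\leq\kappa(n)\leq\sigma(n+1)+1$.
\end{proposition}

\begin{proof}
A positive $K$-compatible $\M(n+k+1)$ defines a functional $\Lambda(F)=\sum\tr(F_\alpha\beta_\alpha)$ with $\Lambda(G^*G)\geq0$ for $\deg G\leq n+k+1$. By $(\Sigma_{n+1,k})$, it is nonnegative on all $F\geq0$ of degree at most $2n+2$. By separation and Carath\'eodory's theorem, in these degrees $\Lambda$ is a limit of functionals
\[
F\mapsto\sum_{i=1}^Nv_i^*F(x_i)v_i\qquad(x_i\in K,\ v_i\in\C^r),
\]
with $N$ fixed. Testing on $(1+|x|^2)^{n+1}I$ shows that the numbers $|v_i|^2(1+|x_i|^2)^{n+1}$ stay bounded. Along a subsequence, each $v_i$ converges and each $x_i$ converges or tends to infinity. Terms of the second kind tend to zero in degrees at most $2n$. The others give the required measure.

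For the second assertion, choose a finite subset of $K$ on which no nonzero element of $A_{n+k}$ vanishes. The values of a sum of squares on this set bound its Gram matrices, so the sums of squares from $A_{n+k}$ form a closed cone. A nonnegative $f\in A_{2n}$ outside this cone can be separated from it, and the separating functional violates $(S_{n,k})$.
\end{proof}

\begin{remark}
One may impose only the multiples of given equations $q_1,\dots,q_l$ for $K$, in place of $K$-compatibility. This changes $\kappa$ by a bounded amount. Indeed, let $\Lambda$ be a functional of degree $2N$ that is nonnegative on squares and annihilates these multiples. Let $g$ belong to a graded Gr\"obner basis of the ideal of $K$. By the real Nullstellensatz, some $g^{2^j}$ with $j\ge1$, plus a sum of squares, lies in $(q_1,\dots,q_l)$. Thus $\Lambda(h^2g^{2^j})=0$ for $\deg h\leq N-c$, where $c$ is a constant. Repeated use of the Cauchy--Schwarz inequality gives $\Lambda(hh'g)=0$ for $\deg h,\deg h'\leq N-c$. So $\M(N-c)$ is $K$-compatible.
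\end{remark}

\section{\label{smooth}The Factorization Problem on Nonsingular Curves}

In this section $X$ is a compact connected Riemann surface of genus $g$ with an antiholomorphic involution $x\mapsto\bar x$, whose fixed set $X(\R)$ is nonempty. A divisor is \emph{real} if it is invariant under the involution. Let $L(D)$ be the space of meromorphic functions $f$ with $\dv f\geq-D$. For a meromorphic matrix $G$, put $G^\sharp(x):=G(\bar x)^*$. We call a meromorphic matrix $F$ \emph{positive} if $F(x)\geq0$ at all real points other than poles; this forces $F^\sharp=F$. Fix a nonreal point $P$ and set $D_0:=P+\bar P$.

\begin{theorem}
\label{FR}There is an integer $k=k(X,P)$ with the following property. If $D$ is any real divisor and $F$ is a positive matrix of any size with entries in $L(2D)$, then $F=G^\sharp G$ for some matrix $G$ with entries in $L(D+kD_0)$.
\end{theorem}

It will matter later that $D$ need not be effective. The proof takes four lemmas. The first identifies the obstruction. Flat unitary bundles play a similar role in function theory on multiply connected domains \cite{AD}, and passing to a maximal lattice is a standard device in the theory of Hermitian forms. We use the Narasimhan--Seshadri theorem \cite{NS}, \cite{Don}: a stable holomorphic bundle of degree $0$ on $X$ has a flat unitary structure with irreducible monodromy.

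\begin{lemma}
\label{flat}Let $F$ be a positive $r\times r$ matrix with entries in $L(2D)$. There are a flat unitary bundle $E$ of rank at most $r$ and a meromorphic bundle map $T:\C^r\to E$, with poles bounded by $D$, such that $F=T^*T$ on $X(\R)$. Moreover, if $s_1,s_2\in H^0(E(NP))$, then the function $\langle s_1,s_2\rangle$ on $X(\R)$ is the restriction of an element of $L(ND_0)$.
\end{lemma}

\begin{proof}
We may assume $F\neq0$. Let $\mathbb F$ be the field of meromorphic functions. On $\mathcal U:=\mathbb F^r/\ker F$, the Hermitian form $h(v,w):=w^\sharp Fv$ is nondegenerate. By a \emph{lattice} we mean a holomorphic bundle $E$ whose space of meromorphic sections is identified with $\mathcal U$. Write $\mathcal E_x\subseteq\mathcal U$ for the module of sections regular at $x$. Call $E$ \emph{integral} if, for every $x$, the function $h(v,w)$ is regular at $x$ whenever $v\in\mathcal E_x$ and $w\in\mathcal E_{\bar x}$. The image of $\mathcal O(-D)^r$ is an integral lattice $E_0$.

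Let $E^\dagger$ be the holomorphic bundle whose fiber at $x$ consists of the conjugate-linear functionals on $E_{\bar x}$. Its degree is $-\deg E$. If $E$ is integral, $h$ defines a generically bijective holomorphic map $E\to E^\dagger$. Hence $\deg E\leq0$, with equality exactly when this map is an isomorphism.

Choose an integral lattice $E\supseteq E_0$ of largest degree. We claim that $E\to E^\dagger$ is an isomorphism. If this failed at a nonreal point $x$, we could enlarge $\mathcal E_x$ to the $h$-dual of $\mathcal E_{\bar x}$ and keep integrality. Suppose it fails at a real point $x$. Then some $v\in\mathcal E_x$ with $v(x)\neq0$ satisfies $h(v,w)(x)=0$ for all $w\in\mathcal E_x$. Being nonnegative on $X(\R)$, the function $h(v,v)$ vanishes at $x$ to order at least two. So we may adjoin $v/z$ to $\mathcal E_x$, where $z$ is a real local parameter, and again keep integrality. Both cases contradict maximality. In particular, $h$ is positive definite on the fibers over $X(\R)$.

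For any subbundle $E'$, the map $E'\to E'^\dagger$ is therefore bijective over $X(\R)$, and so $\deg E'\leq0$. If $\deg E'=0$, this map is an isomorphism, and $E$ is the direct sum of $E'$ and its $h$-orthogonal complement. Thus $E$ is an $h$-orthogonal sum of stable bundles of degree $0$.

Give each summand $E'$ its flat unitary structure. This induces one on $E'^\dagger$. Holomorphic maps between flat unitary bundles on $X$ are parallel, so by Schur's lemma $E'\to E'^\dagger$ is a constant multiple of an isometry. Rescale the metric so that it is an isometry. At a real point, $h$ is then represented by an operator that is both positive and unitary, that is, by the identity. Hence $h$ agrees with the flat metric of $E$ over $X(\R)$.

Let $T$ be induced by $\C^r\subseteq\mathbb F^r\to\mathcal U$. Its poles are bounded by $D$ because $E\supseteq E_0$, and $T^*T=F$ on $X(\R)$. Finally, $h(s_1,s_2)\in L(ND_0)$ by integrality.
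\end{proof}

The next two lemmas give estimates that hold for all flat unitary bundles at once, whatever their rank. Fix a coordinate disc $|z|<2$ centered at $P$, and identify the fibers over it by parallel transport. For $N\geq0$ and $s\in H^0(E(NP))$ with Laurent expansion $\sum c_jz^j$, put $Js:=(c_{-N},\dots,c_0)$.

\begin{lemma}
\label{apriori}For $N\geq0$ and compact $Y\subseteq X\setminus\{P\}$ there is a constant $C$ such that $\sup_Y\|s\|\leq C\|Js\|$ for every flat unitary $E$ and every $s\in H^0(E(NP))$.
\end{lemma}

\begin{proof}
Let $m(\rho)$ be the maximum of $\|s\|$ on $|z|=\rho$. Since $\|s\|$ is subharmonic off $P$, this is also its maximum outside the disc $|z|<\rho$. Cauchy's estimate gives $\|c_j\|\leq m(1)$. For $\rho\leq1/4$ it follows that
\[
m(\rho)\leq C_\rho\|Js\|+\tfrac13m(1)\leq C_\rho\|Js\|+\tfrac13m(\rho).
\]
Now take $\rho$ so small that $Y$ misses the disc $|z|<\rho$.
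\end{proof}

\begin{lemma}
\label{split}For compact $Y\subseteq X\setminus\{P\}$ there are constants $N$ and $C$ with the following property. For every flat unitary $E$ there are a finite-dimensional Hilbert space $V$ and bundle maps $a:V\to E$ and $u:E\to V$, holomorphic except for poles of order at most $N$ at $P$, such that $au=I$ and $\|a\|,\|u\|\leq C$ on $Y$.
\end{lemma}

\begin{proof}
As $X\setminus\{P\}$ is a nonsingular affine curve, it carries finitely many regular functions $t_i$ and regular vector fields $\theta_i$ with $\sum\theta_i(t_i)=1$. Let $m\geq1$ bound the pole orders of the $t_i$, and put $N_0:=2g-1+m$. Take $V:=H^0(E(N_0P))$ with the norm $\|Js\|$, and let $a(y)$ be evaluation at $y$. Lemma \ref{apriori} shows that this is a norm and bounds $a$.

To construct $u$, let $\Omega$ be the cotangent bundle and put $W:=H^0(E^*\otimes\Omega((m+1)P))$. Fix an isomorphism $\Omega\cong\chi((2g-2)P)$, where $\chi$ is a flat unitary line bundle. Apply Lemma \ref{apriori} to $E^*\otimes\chi$. It shows that $\omega\in W$ is determined by the Laurent coefficients of $\omega/dz$ of orders $-m-1,\dots,2g-2$, and is bounded on $Y$ by a constant times their norm. The pairing $\Res_P\langle\omega,\alpha\rangle$ therefore embeds $W$ in the dual of the Hilbert space
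\[
\mathcal P:=\Big\{\alpha=\sum_{j=1-2g}^m\alpha_jz^j:\alpha_j\in E_P\Big\}.
\]
For $y\neq P$ and $e\in E_y$, consider the functional $\omega\mapsto-\langle\omega(\theta_i)(y),e\rangle$ on $W$. Composing it with the orthogonal projection $\mathcal P^*\to W$ gives an element $\alpha^i(y)e\in\mathcal P$, and
\begin{equation}
\Res_P\langle\omega,\alpha^i(y)e\rangle+\langle\omega(\theta_i)(y),e\rangle=0\qquad(\omega\in W).\label{res}
\end{equation}
The bundle map $\alpha^i:E\to\mathcal P$ is holomorphic off $P$. Its pole order at $P$ and its norm on $Y$ are bounded independently of $E$.

Write $\theta_i=\vartheta\,\partial/\partial\zeta$ in a coordinate $\zeta$ centered at $y$. By Serre duality for $E(-(m+1)P)$, equation (\ref{res}) is the solvability condition for a Mittag-Leffler problem. It yields a section $s_i$ of $E$, holomorphic off $\{y,P\}$, with polar part $\vartheta(y)e/\zeta$ at $y$ and with $s_i=\alpha^i(y)e+O(z^{m+1})$ at $P$. Set
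\[
u(y)e:=\sum_i(t_i-t_i(y))\,s_i\in V.
\]
The value of this section at $y$ is $\sum\theta_i(t_i)(y)e=e$, so $au=I$. Since $t_i$ has a pole of order at most $m$,
\[
J(u(y)e)=\sum_iJ\big((t_i-t_i(y))\,\alpha^i(y)e\big).
\]
This formula shows that $u$ is linear in $e$ and holomorphic in $y\neq P$. It also bounds the pole order of $u$, and its norm on $Y$, independently of $E$.
\end{proof}

Let $B:=\bigcup_NL(ND_0)$ and $B_\R:=\{f\in B:f^\sharp=f\}$. Then $B_\R$ is the coordinate ring of a real affine curve with compact real locus $X(\R)$, and it is dense in the continuous real functions on $X(\R)$. By Schm\"udgen's theorem \cite{Sm}, each element of $B_\R$ that is strictly positive on $X(\R)$ is a sum of squares in $B_\R$. We need a matrix form of this fact (cf.\ \cite{SH}, \cite{Cim}) in which the degree does not depend on the size.

\begin{lemma}
\label{strict}Given $N$ and $0<c\leq C$, there is a $k$ such that every matrix $\Phi$ over $L(ND_0)$ with $cI\leq\Phi\leq CI$ on $X(\R)$ equals $\Gamma^\sharp\Gamma$ for some $\Gamma$ over $L(kD_0)$.
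\end{lemma}

\begin{proof}
Let $f_1,\dots,f_l\in B_\R$ be a basis of $L(ND_0)$, and write $\Phi-cI=\sum f_i\Phi_i$. The coefficient functionals are real combinations of evaluations at real points. Hence the $\Phi_i$ are Hermitian and $\|\Phi_i\|\leq C_1$, with $C_1$ independent of $\Phi$ and of its size. Put $\delta:=c/(lC_1)$. By approximating a fine partition of unity, choose finitely many real points $x_j$ and strictly positive $\varphi_j\in B_\R$ such that $e_i:=f_i-\sum_jf_i(x_j)\varphi_j$ satisfies $|e_i|<\delta$ on $X(\R)$. Then
\[
\Phi=\sum_j\varphi_j(\Phi(x_j)-cI)+\frac12\sum_i\big[(\delta+e_i)(C_1I+\Phi_i)+(\delta-e_i)(C_1I-\Phi_i)\big].
\]
All the constant matrices here are positive semidefinite. The functions $\varphi_j$ and $\delta\pm e_i$ are sums of squares, and they do not depend on $\Phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FR}]
Take $E$ and $T$ from Lemma \ref{flat}, and take $a$ and $u$ from Lemma \ref{split} with $Y=X(\R)$. On $X(\R)$ put
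\[
\Phi:=a^*a+(I-ua)^*(I-ua).
\]
By the last assertion of Lemma \ref{flat}, $\Phi$ is a matrix over $L(2ND_0)$. Its norm is bounded in terms of $C$. From $v=u(av)+(I-ua)v$ we get $\Phi\geq(1+C^2)^{-1}I$. Lemma \ref{strict} now gives $\Phi=\Gamma^\sharp\Gamma$, with the poles of $\Gamma$ bounded in terms of $X$ and $P$ alone. Since $au=I$, we have $u^*\Phi u=I$ on $X(\R)$. Thus $G:=\Gamma uT$ satisfies $G^*G=T^*T=F$ on $X(\R)$, and hence $G^\sharp G=F$ everywhere.
\end{proof}

\section{\label{singular}The Factorization Problem on Singular Curves}

We now prove the upper bounds in Theorems \ref{main} and \ref{matrix}.

\begin{theorem}
\label{upper}Let $K$ be admissible. Then $\sigma(n)$ is finite and $\sigma(n)=O(n)$. If every nonreal singular point has one branch, then $\sigma(n)=O(\log n)$. If there is no nonreal singular point, then $(\Sigma_{n,k})$ holds for some $k$ independent of $n$ and $r$.
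\end{theorem}

A zero-dimensional component of $\mathcal C$ is split off by an idempotent of $A$, at a bounded cost in degree, so we assume there is none. Each component of $\mathcal C$ has a Zariski dense set of real points, and its nonsingular projective model is a surface $X$ as in Section \ref{smooth}. Let $\tilde X$ be the disjoint union of these surfaces. Let $D$ be the pullback to $\tilde X$ of the hyperplane at infinity, so that $A_n\subseteq L(nD)$. On each $X$ that is not real at infinity, choose the point $P$ of Section \ref{smooth} in the support of $D$. Then $D_0\leq D$.

Select one point from each conjugate pair of nonreal singular points. Let $Z$ be an effective divisor, supported exactly on the points of $\tilde X$ over the selected ones, that is at least as large as the conductor there. A meromorphic function on $\tilde X$ with poles only at infinity belongs to $A\otimes\C$ if and only if it satisfies two conditions:
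\begin{enumerate}
\item[(a)] over each real singular point, its values agree;
\item[(b)] over each nonreal singular point $q$, its germ lies in the local ring $\mathcal O_q$ of $\mathcal C$.
\end{enumerate}
Here (a) uses (A1), which also shows that all points over real singular points are real. Condition (b) depends only on the class of the function modulo $Z+\bar Z$.

\begin{lemma}
\label{degree}There is an integer $c$ such that $A\cap L(nD)\subseteq A_{n+c}$ for all $n\geq0$.
\end{lemma}

\begin{proof}
The map from $\tilde X$ to the projective closure of $\mathcal C$ is finite. Hence $\bigoplus_{n\geq0}L(nD)$ is a finite module over the homogeneous coordinate ring $\bigoplus_{n\geq0}A_n$. Its submodule $\bigoplus(A\cap L(nD))$ thus has finitely many homogeneous generators $g_i\in A\cap L(n_iD)$. Choose $c$ with $g_i\in A_{n_i+c}$ for all $i$.
\end{proof}

It therefore suffices to control pole orders. We deal first with the real singular points.

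\begin{proposition}
\label{glue}There is a $k$, independent of $n$ and $r$, with the following property. Let $F\geq0$ be an $r\times r$ matrix over $A\otimes\C$ with entries in $L(2nD-2Z-2\bar Z)$. Then $F=G^*G$ on $K$ for some $G$ over $A\otimes\C$ with entries in $L((n+k)D)$.
\end{proposition}

\begin{proof}
Let $X$ be real at infinity. By (A2) and (A3), it is a sphere and does not meet $Z$. Flat bundles on a sphere are trivial, so Lemma \ref{flat} gives $F=H_X^\sharp H_X$ on $X$, where $H_X$ is an $r\times r$ matrix over $L(nD)$, padded with zero rows if necessary. At a point common to two such components, the two factors differ by a unitary matrix on the left. By (A4), we can multiply the $H_X$ successively by constant unitaries so that they agree at all common points. For a real singular point $p$, let $R_p$ be the value of these factors if $p$ lies on such a component, and $F(p)^{1/2}$ otherwise. In both cases $R_p^*R_p=F(p)$.

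Now let $X$ be any other component. Theorem \ref{FR}, applied to the divisor $nD-Z-\bar Z$, gives $F=G^\sharp G$ on $X$, where $G$ has entries in $L((n+k)D-Z-\bar Z)$. Let $p_1,\dots,p_l$ be the points of $X$ over real singular points, and let $R_1,\dots,R_l$ be the corresponding matrices $R_p$. If $l=0$, put $H_X:=0$ and $G_X:=G$.

If $l\geq1$, fix nonnegative $\psi_1,\dots,\psi_l\in B_\R$ with $\sum\psi_j=1$ and $\psi_j(p_i)=\delta_{ij}$. To obtain them, embed $X(\R)$ in a Euclidean space by generators of $B_\R$. For $i\neq j$, use the Chebyshev polynomial $T_N$ to define
\[
b_{ji}(x):=T_N(1-\varepsilon|x-p_j|^2)^2,\qquad\varepsilon|p_i-p_j|^2=1-\cos\frac{\pi}{2N}.
\]
For large $N$ this function takes values in $[0,1]$, equals $1$ at $p_j$, and vanishes at $p_i$. With $b_j:=\prod_{i\neq j}b_{ji}$, take $\psi_j:=b_j\prod_{i<j}(1-b_i)$ for $j<l$, and $\psi_l:=\prod_{i<l}(1-b_i)$.

Since $G(p_j)^*G(p_j)=R_j^*R_j$, there are contractions $U_j$ with $U_jG(p_j)=R_j$. The matrix $U:=\sum\psi_jU_j$ satisfies
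\[
I-U^\sharp U=\sum_j\psi_j(I-U_j^*U_j)+\sum_{i<j}\psi_i\psi_j(U_i-U_j)^*(U_i-U_j).
\]
By Theorem \ref{FR}, the fixed functions $\psi_j$ are sums of squares in $B_\R$. Hence $I-U^\sharp U=\Gamma^\sharp\Gamma$, where $\Gamma$ is a matrix over $B$ whose pole orders are bounded independently of $F$. Put $H_X:=UG$ and $G_X:=\Gamma G$. Then
\[
F=H_X^\sharp H_X+G_X^\sharp G_X\quad\text{on }X,\qquad H_X(p_j)=R_j,
\]
and consequently $G_X(p_j)=0$.

By (a) and (b), the matrices $H_X$ on all the components together define one matrix $H$ over $A\otimes\C$. Each $G_X$, extended by zero to the other components, is also a matrix over $A\otimes\C$. Stacking $H$ and the $G_X$ gives the desired factor.
\end{proof}

For $r=1$, the vanishing hypothesis in Proposition \ref{glue} can be arranged by subtracting squares. Put $\ell(n):=\log n$ if every nonreal singular point has one branch, and $\ell(n):=n$ otherwise. From here on, $C$ denotes constants that are independent of $n$ and of the function considered.

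\begin{proposition}
\label{subtract}Let $n\geq2$, let $f\in A_{2n}$ be nonnegative, and let $X$ be a component meeting $Z$. There is an $H\in A\otimes\C$, vanishing on the other components, such that $|H|^2\leq f$ on $K$, the poles of $H$ are bounded by $(n+C\ell(n))D$, and $H^\sharp H\equiv f$ modulo $2Z+2\bar Z$ on $X$.
\end{proposition}

\begin{proof}
We work on $X$, which is not real at infinity, and may assume $f\neq0$ there. Fix a union $\mathcal N$ of disjoint closed coordinate discs about the points of $Z$, disjoint from its conjugate and from $D$. The effective divisor $\dv f+2nD$ is real and has even multiplicity at real points. So it equals $\Delta+\bar\Delta$ for an effective divisor $\Delta$ that avoids $\mathcal N$.

The divisor $\Delta-nD$ has degree zero, so it is the divisor of a meromorphic section $t$ of a flat unitary line bundle $E$. The function $\log|t(x)|+\log|t(\bar x)|-\log|f(x)|$ is harmonic on all of $X$. After scaling $t$, we therefore have
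\begin{equation}
|t(x)|\,|t(\bar x)|=|f(x)|\qquad(x\in X).\label{modulus}
\end{equation}
Let $\mathfrak g(x,y)$ be the Green function of a conformal metric on $X$, with singularity $\log|x-y|$. Up to an additive constant, $\log|t(x)|$ is a sum of $2n\deg D$ terms $\pm\mathfrak g(x,y)$ with $y\notin\mathcal N$. On the union of the discs of half the radius, the oscillation and the gradient of $\log|t|$ are thus at most $Cn$.

For each selected singular point on this component, choose one point $z$ over it and put $\gamma:=|t(z)|$. Regard $\gamma$ as a constant near all points over that singular point and over its conjugate. On discs of radius $1/(Cn)$ about the points of $Z$, the ratios $|t|/\gamma$ and $\gamma/|t|$ are at most $e^{Cn}$. If every nonreal singular point has one branch, they are at most $C$.

Apply Lemma \ref{split} to $E$, with $Y$ the union of $X(\R)$, $\mathcal N$ and its conjugate. We seek a row vector $w$ over $B$ that vanishes at the points over real singular points and satisfies
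\begin{equation}
w\equiv\gamma\,t^{-1}a\pmod{2Z},\qquad w\equiv\gamma^{-1}f\,t^{-1}a\pmod{2\bar Z}.\label{jets}
\end{equation}
By (\ref{modulus}), the right sides are holomorphic near $Z$ and $\bar Z$, respectively. By the preceding bounds and Cauchy's estimates, the prescribed Taylor coefficients are at most $e^{C\ell(n)}$. A fixed linear interpolation operator gives a solution $w_0$ with bounded pole orders and with $\|w_0\|\leq e^{C\ell(n)}$ on $X(\R)$.

Fix $\varphi_1\in B_\R$ that vanishes on $2Z+2\bar Z$ and is strictly positive on $X(\R)$; for instance, sum $b^\sharp b$ over generators $b$ of the ideal of this divisor. Approximating $1/\varphi_1$ by $\varphi_2\in B_\R$, we obtain $\varphi:=1-\varphi_1\varphi_2$ with $|\varphi|\leq1/2$ on $X(\R)$. Every $w=\varphi^jw_0$ is again a solution. For some $j\leq C\ell(n)$ we have $\|w\|\,\|u\|\leq1$ on $X(\R)$.

Put $H:=wut$. Then $|H|^2\leq|t|^2=f$ on $X(\R)$, and the poles of $H$ are bounded as stated. Since $au=I$, (\ref{jets}) gives $H\equiv\gamma$ modulo $2Z$ and $H\equiv f/\gamma$ modulo $2\bar Z$. So $H^\sharp H\equiv f$ modulo $2Z+2\bar Z$, and $H$, extended by zero, satisfies (a) and (b).
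\end{proof}

\begin{proof}[Proof of Theorems \ref{upper} and \ref{matrix}]
If $Z=0$, Proposition \ref{glue} and Lemma \ref{degree} give $(\Sigma_{n,k})$ with $k$ independent of $n$ and $r$. Theorem \ref{matrix} then follows from Proposition \ref{dual}. In general, let $f\in A_{2n}$ be nonnegative. Subtract the function $H^\sharp H$ of Proposition \ref{subtract} for each component meeting $Z$. Proposition \ref{glue} applies to the remainder, with $n$ increased by $O(\ell(n))$. Lemma \ref{degree} now gives $\sigma(n)=O(\ell(n))$.
\end{proof}

\section{\label{proof}Proof of Theorem \ref{main}}

It remains to show that the loss in Proposition \ref{subtract} cannot be avoided. We keep the notation of Section \ref{singular}.

\begin{proposition}
\label{lower}Let $K$ be admissible and let $q$ be a nonreal singular point of $\mathcal C$. There is a $c>0$ such that $\sigma(n)\geq c\log n$ for all large $n$. If $q$ has at least two branches, there is a $c>0$ such that $\sigma(n)\geq cn$ for all large $n$.
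\end{proposition}

\begin{proof}
By (A2) and (A3), $q$ lies on a single component, whose model $X$ is not real at infinity. We may assume that $q$ is one of the selected points. Let $Z_q$ be the part of $Z$ over $q$.

We use a theorem of Scheiderer \cite[Corollary 2.10 and Remark 2.14]{S00}; see also \cite[Section 4]{dDK}. It states that on a nonsingular irreducible real projective curve with real points there are real forms of every large degree whose zeros are all real and simple. Apply it to the embedding of $X$ by a multiple of $D$. For some large $n_1$ we obtain a real function $s\in L(n_1D)$ such that $\dv s+n_1D$ consists of distinct real points. This property survives small real perturbations of $s$. So we may assume one of the following:
\begin{enumerate}
\item[(1)] there are points $z,z'$ over $q$ with $|s(z)|>|s(z')|$;
\item[(2)] there is just one point $z$ over $q$, and $ds(z)\neq0$.
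\end{enumerate}

Let $\mathcal R$ be the ring of jets modulo $2Z_q$, with the Euclidean norm of the Taylor coefficients in fixed coordinates. Let $\mathcal R_0\subseteq\mathcal R$ be the image of $\mathcal O_q$. For $\xi\in\mathcal R$, write $\xi_i$ for its Taylor coefficient of order $i$ at $z$. Let $\nu\geq1$ be the multiplicity of $z$ in $Z$. For $0\leq j\leq\nu$ and $m\geq1$, define
\[
\delta_j(m):=\max\{|\xi_i|:i\leq j,\ \|\xi\|\leq1,\ s^m\xi\in\mathcal R_0\}.
\]
Jets that vanish on $Z_q$ lie in $\mathcal R_0$, so $\delta_\nu(m)=1$. In case (1), elements of $\mathcal R_0$ take equal values at $z$ and $z'$. In case (2) their derivatives vanish at $z$, because $q$ is singular. It follows that
\begin{equation}
\delta_0(m)\leq|s(z')/s(z)|^m\ \text{ in case (1)},\qquad\delta_0(m)\leq C/m\ \text{ in case (2)}.\label{delta0}
\end{equation}

\textbf{Claim.} There is an integer $C$ such that
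\begin{equation}
\delta_j(2m)\leq e^{C(\sigma(Cm)+1)}\,\delta_{j-1}(m)\qquad(1\leq j\leq\nu,\ m\geq1).\label{double}
\end{equation}

Let $\|\xi\|\leq1$ and $s^{2m}\xi\in\mathcal R_0$. Lift $\xi$ to $\tilde\xi\in B_\R$ by a fixed real-linear map. Fix $b\in B_\R$ that is congruent to $1$ modulo $2Z_q$, and that vanishes on $Z-Z_q$ and at the points over real singular points. With $\varphi_1$ as in the proof of Proposition \ref{subtract} and a large constant $C_1$, put
\[
f_0:=b^2(\tilde\xi+C_1\varphi_1).
\]
Then $f_0$ has jet $\xi$, its pole orders are bounded, and $0\leq f_0\leq C$ on $X(\R)$. By (a), (b) and Lemma \ref{degree}, the function $f:=s^{2m}f_0$, extended by zero, is a nonnegative element of $A_{2n}$. Here $n=n_1m+c_1$ for a constant $c_1$. Thus $f=\sum_\lambda p_\lambda^2$ with $p_\lambda\in A_{n+\sigma(n)}$.

On $X$, the real functions $y_\lambda:=p_\lambda/s^m$ satisfy $\sum y_\lambda^2=f_0$, so they have no real poles. At nonreal points $\dv s$ coincides with $-n_1D$. The poles of $y_\lambda$ are therefore bounded by $(\sigma(n)+c_1)D$. Let $\mathfrak h$ be the sum of the Green functions of $X\setminus X(\R)$ with poles at the nonreal points of $D$, counted with multiplicity. The function
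\[
\log\sum|y_\lambda|^2-2(\sigma(n)+c_1)\mathfrak h
\]
is subharmonic on $X\setminus X(\R)$ and at most $\log C$ on the boundary. By the maximum principle and Cauchy's estimates, the jets of the $y_\lambda$ in $\mathcal R$ satisfy
\[
\sum\|y_\lambda\|^2\leq e^{C(\sigma(n)+1)}.
\]
Moreover $s^my_\lambda=p_\lambda$ has its jet in $\mathcal R_0$. For $i\leq j$, the Taylor coefficient of order $i$ of $y_\lambda^2$ at $z$ is a sum of at most $j+1$ products. In each product one factor has order at most $j-1$. Hence $|\xi_i|\leq(j+1)\delta_{j-1}(m)\sum\|y_\lambda\|^2$, which proves the Claim.

Applying (\ref{double}) $\nu$ times, and using that $\sigma$ is nondecreasing, we obtain
\[
1=\delta_\nu(2^\nu m)\leq\exp\big(C\nu(\sigma(2^\nu Cm)+1)\big)\,\delta_0(m).
\]
The proposition follows from (\ref{delta0}) and the monotonicity of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
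By Proposition \ref{dual}, it suffices to prove the statements for $\sigma$. If $\sigma(n)$ is finite for all $n$, then $\dim K\leq1$ by Theorem \ref{nobound}, and $K$ is admissible by Theorem \ref{plaumann}. Since $\sigma$ is nondecreasing, the first assertion follows. The others follow from Theorem \ref{upper} and Proposition \ref{lower}.
\end{proof}

\section{\label{examples}Some Examples Illustrating Theorem \ref{main}}

\begin{example}
For $j\geq0$, let $K_j$ be the plane curve
\[
y^2=(1-x^2)(1+x^2)^j .
\]
Each $K_j$ is a single smooth oval. Its Zariski closure is irreducible and has no real place at infinity, so $K_j$ is admissible. For $j\leq1$ there is no singular point, and $\kappa$ is bounded. For $j\geq2$ the singular points are $(\pm i,0)$, of local type $v^2=w^j$. Thus $\kappa(n)\asymp n$ for even $j\geq2$, while $\kappa(n)\asymp\log n$ for odd $j\geq3$.
\end{example}

\begin{example}
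If $\mathcal C$ is a nonsingular irreducible curve, then $\kappa$ is bounded when $\mathcal C$ is rational or has a nonreal place at infinity. Otherwise $\kappa$ is eventually infinite. Theorem \ref{matrix} therefore applies to $xy=1$ and to every Fermat curve $x^m+y^m=1$, compact or not. It does not apply to $y^2=x^3-x$, which has genus one and a single place at infinity.
\end{example}

\begin{example}
Theorem \ref{matrix} applies to $xy=0$ and to the union of a circle with a secant line. It also applies to the lemniscate $(x^2+y^2)^2=x^2-y^2$, whose nonreal nodes lie at infinity. On the other hand, $\kappa$ is eventually infinite for a circle with a tangent line, by (A1); for a circle with a disjoint line, by (A2); and for $xy(1-x-y)=0$, by (A4).
\end{example}

\section{\label{application}An Application to Matrix Convex Hulls}

For a compact set $S\subseteq\R^d$, let $\mathcal W_r(S)$ consist of the tuples $(\int x_1\,d\mu,\dots,\int x_d\,d\mu)$, where $\mu$ ranges over the positive $r\times r$ matrix measures on $S$ with $\mu(S)=I$. By Carath\'eodory's theorem, finitely atomic measures suffice. The sets $\mathcal W_r(S)$ make up the matrix convex hull of $S$, and $\mathcal W_1(S)$ is the ordinary convex hull. Scheiderer \cite{S18} proved that the convex hull of a compact semialgebraic curve has a semidefinite representation, and deduced the Helton--Nie conjecture in the plane. Theorem \ref{matrix} shows that one representation works for all $r$ simultaneously.

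\begin{theorem}
Let $S\subseteq\R^d$ be compact and semialgebraic. Suppose that $\dim S\leq1$ or $d=2$. Then there are real symmetric matrices $M_0,\dots,M_d,N_1,\dots,N_l$ such that, for every $r$, a tuple $(B_1,\dots,B_d)$ of Hermitian $r\times r$ matrices lies in $\mathcal W_r(S)$ if and only if
\[
M_0\otimes I+\sum_iM_i\otimes B_i+\sum_jN_j\otimes Y_j\geq0
\]
for some Hermitian $r\times r$ matrices $Y_1,\dots,Y_l$.
\end{theorem}

\begin{proof}
Every point of $S$ is a convex combination of boundary points. So if $d=2$ we may replace $S$ by its boundary, and we may assume $\dim S\leq1$.

Write $S$ as a finite union of sets $\{g_1\geq0,\dots,g_m\geq0\}$. Each of these is the projection of the compact algebraic set $\{y_1^2=g_1,\dots,y_m^2=g_m\}$, which has dimension at most one. Normalize the one-dimensional components of these algebraic sets. The real loci remain compact, and their images omit only finitely many points. Taking a disjoint union and adding those points, we obtain a compact algebraic set $K$, with nonsingular Zariski closure, that maps onto $S$ by a polynomial map. After passing to the graph, this map is the projection to the first $d$ coordinates.

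No component of $K$ is real at infinity, so Theorem \ref{matrix} provides a $k$ for which $(S_{1,k})$ holds for all $r$. Finitely atomic measures on $S$ lift to $K$. Hence $(B_1,\dots,B_d)\in\mathcal W_r(S)$ if and only if there is a positive semidefinite $K$-compatible $\M(1+k)$ with $\beta_0=I$ and $\beta_{e_i}=B_i$ for $1\leq i\leq d$. These conditions consist of one linear matrix inequality and finitely many linear equations, with real coefficients independent of $r$. Writing each equation as two inequalities gives the stated form.
\end{proof}

\end{document}
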